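\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[The dipole problem in all genera]{The dipole problem in all genera, and non-negativity of BMN two-point functions in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\frS}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cyc}{cyc}
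\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
The $(p,q,n)$-dipole problem asks for the genus distribution of two-vertex maps with two distinguished edges at prescribed separations. It lies in a non-commutative centralizer of the symmetric group algebra, and explicit solutions have been available only in low genus or in a near-central special case. We solve it on all orientable surfaces, and for any number $k$ of distinguished edges. The generating series is a single $k\times k$ determinant over the commutative algebra of Gaudin elements. Its scaling limit gives the free two-point functions of Berenstein-Maldacena-Nastase (BMN) operators in all genera. Du and Huang conjectured that these functions are non-negative for three string modes. We prove this for all modes in every sufficiently large genus, and for the sum over all genera at sufficiently strong coupling.
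\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $Z_k(n)$ be the centralizer in $\mathbb{C}[\frS_n]$ of the subgroup that fixes $k$ distinguished elements, which we take to be $1,\ldots,k$. Factorization problems that treat these elements separately are encoded in $Z_k(n)$. Jackson and Sloss \cite{JS1} developed character methods for the commutative algebra $Z_1(n)$. One of their aims was the $(p,q,n)$-dipole problem, which lies in $Z_2(n)$. In \cite{JS2} they identify the non-commutativity of $Z_2(n)$ as the main obstacle to an algebraic solution.

\subsection{The dipole problem and non-centrality}
Let $\varphi\in\frS_k$, and let $\ba=(a_1,\ldots,a_k)$ be a composition of $n$ into positive parts. Let $\mathcal{C}_{\varphi,\ba}$ be the set of $\sigma\in\frS_n$ such that, for each $i\leq k$, the first distinguished element among $\sigma(i),\sigma^2(i),\ldots$ is $\sigma^{a_i}(i)=\varphi(i)$. Write $\cyc(\sigma)$ for the number of cycles of $\sigma$.

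\begin{prob}[Marked Dipole Problem]\label{prob:main}
Given $\sigma\in\mathcal{C}_{\varphi,\ba}$, determine
\[
D_{\omega}(\ba,\bb):=\sum_{\tau\in\mathcal{C}_{\psi,\bb}}N^{\cyc(\sigma\tau^{-1})},\qquad \omega:=\psi^{-1}\varphi .
\]
\end{prob}

Lemma \ref{lem:wick} shows that the sum depends on $\varphi$ and $\psi$ only through $\omega$. When both are $k$-cycles, $\sigma$ and $\tau^{-1}$ are the rotations at the two vertices of a loopless dipole, and the coefficient of $N^{n-2h}$ counts dipoles of genus $h$. The \textit{$(p,q,n)$-dipole problem} is the case $k=2$, $\ba=(p,n-p)$, $\bb=(n-q,q)$.

\subsubsection{Earlier work}
The problem arose in the work of Constable \textit{et al.}\ \cite{CFH} on BMN operators, where it is solved asymptotically in genus one and two. Visentin and Wieler \cite{VW} found exact formulas in these genera. Jackson and Sloss solved the case $q=n-1$ in all genera \cite{JS2}, and gave a recursion on the genus for the general case \cite{JS3}. Eynard and Kristjansen \cite{EK} gave a recursion by loop equations.

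For each fixed integer $N$, Eynard and Prats Ferrer \cite{EPF} express the associated matrix integral by a determinant of size $N$. This does not exhibit the dependence on $N$, which is what records the genus. Berg\`ere and Eynard \cite{BE} reduced the size of the determinant when $k=1$, and raised the question of the general case.

\subsubsection{A commutative algebra}
We solve Problem \ref{prob:main} for every $k$ in Theorem \ref{thm:det}. Although $Z_k(n)$ is not commutative, the generating series for the problem lies in the commutative algebra generated by $k$ Gaudin elements. It is a $k\times k$ determinant built from the two series
\begin{equation}\label{eq:ab}
\begin{aligned}
\alpha(t)&:=\sum_{r\geq0}N(N+1)\cdots(N+r-1)\,t^r,\\
\beta(t)&:=\sum_{r\geq0}N(N-1)\cdots(N-r+1)\,t^r .
\end{aligned}
\end{equation}
Two ingredients come from earlier work: the transfer matrix of \cite{EPF}, and the relation between Gaudin elements and Calogero-Moser matrices found by Mukhin, Tarasov and Varchenko \cite{MTV}. We include short proofs of the forms that we need.

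\subsection{The non-negativity problem}
Let $\mathbf{m},\mathbf{m}'\in\mathbb{Z}^k$ each have sum zero. Their entries are called \textit{modes}. The free BMN two-point function in genus $h$ is
\begin{equation}\label{eq:G}
G_h(\mathbf{m},\mathbf{m}'):=\lim_{n\to\infty}n^{1-k-4h}\sum\exp\Big(2\pi\ii\sum_{j=1}^k(m_j\theta_j-m_j'\theta_j')\Big).
\end{equation}
The outer sum is over dipoles of genus $h$ with $n$ edges, $k$ of which are distinguished and labelled. The integers $n\theta_j$ and $n\theta'_j$ are the positions of edge $j$ along $\sigma$ and $\tau$. The full two-point function at coupling $g$ is $\sum_h g^{2h}G_h$.

For $k=2$ the numbers $G_h$ are easily seen to be non-negative, and for $k=4$ they can be negative \cite{DH1}. A proposed interpretation of the two-point functions as transition probabilities led to the following.

\begin{conj}[Du and Huang \cite{DH2}]\label{conj}
If $k=3$, then $G_h(\mathbf{m},\mathbf{m}')\geq0$ for all $h$ and all modes.
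\end{conj}

This was proved for $h=1$ in \cite{DH2} and for $h=2$ by Huang \cite{H}. The latter paper also disproves a natural diagram-by-diagram strengthening in large genus. We prove the conjecture for all $h\geq h_0$, where $h_0$ does not depend on the modes. This follows from an asymptotic formula whose \emph{relative} error is uniform in all six modes (Theorem \ref{thm:large}). We have not estimated $h_0$, and the finitely many genera $3\leq h<h_0$ remain open.

\subsection{Organization of the paper}
Section \ref{sec:defs} collects background results and encodes Problem \ref{prob:main} as a Gaussian integral. Section \ref{sec:method} proves the determinant formula. Section \ref{sec:apps} applies it to $(p,q,n)$-dipoles and to the two-point functions. Section \ref{sec:large}, which is independent of Sections \ref{sec:method} and \ref{sec:apps}, treats Conjecture \ref{conj}.

\section{Notation, definitions and background results}\label{sec:defs}

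Permutations are multiplied from right to left, $\iota$ is the identity, and $[n]=\{1,\ldots,n\}$. Write $\alpha_r,\beta_r$ for the coefficients of the series \eqref{eq:ab}. Let $Z$ be an $N\times N$ matrix of independent standard complex Gaussians, with entrywise conjugate $\bar Z$. We use the following standard facts (see \cite{Gin,Mehta} for the first, and \cite{DS,JK} for the others).

\begin{lemma}\label{lem:facts}
\noindent (1) In the expectation of a unitarily invariant function, $Z$ may be replaced by $\diag(z_1,\ldots,z_N)+T$. Here $T$ is strictly upper triangular with independent standard complex Gaussian entries. The $z_l$ are independent of $T$, with density proportional to $\prod_{i<j}|z_i-z_j|^2\prod_l e^{-|z_l|^2}$.

\noindent (2) The average $\mathsf{K}$ of the transpositions in $\frS_J$ acts in the irreducible representation $\lambda$ as a scalar of absolute value at most $(\max(\lambda_1,\lambda_1')-1)/(J-1)$. For $\lambda=(J-l,1^l)$ the scalar is $1-2l/(J-1)$.

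\noindent (3) The permutation representation of $\frS_J$ on $s$-tuples of distinct elements contains every $\lambda$ with $\lambda_1\geq J-s$.

\noindent (4) Let $\chi^l$ be the character indexed by $(J-l,1^l)$. The indicator function of the $J$-cycles is $J^{-1}\sum_l(-1)^l\chi^l$. If $\sigma$ has cycle lengths $\ell_i$, then $\sum_l(-q)^l\chi^l(\sigma)=(1-q)^{-1}\prod_i(1-q^{\ell_i})$.
\end{lemma}

For $\varphi,\psi\in\frS_k$, define the formal series in the $x_i^{-1}$ and $y_j^{-1}$
\[
W_{\varphi,\psi}:=\sum_{\mathbf{r},\mathbf{s}\in[N]^k}\ \prod_{i}(x_i-Z)^{-1}_{s_i,r_i}\prod_j(y_j-\bar Z)^{-1}_{s_{\varphi^{-1}(j)},\,r_{\psi^{-1}(j)}} .
\]
This is a product of traces in $Z$ and $Z^*$, one for each cycle of $\varphi^{-1}\psi$. Let $\widehat W_{\varphi,\psi}$ be obtained by adding $1$ to each trace that corresponds to a fixed point.

\begin{lemma}\label{lem:wick}
For every positive integer $N$, $D_\omega(\ba,\bb)=[\mathbf{x}^{-\ba}\mathbf{y}^{-\bb}]\,\E\widehat W_{\iota,\omega}$.
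\end{lemma}
\begin{proof}
The added terms omit some of the variables, so they do not affect this coefficient. After renaming the $r_i$, the coefficient is
\begin{equation}\label{eq:wick}
\E\sum_{\mathbf{r},\mathbf{s}}\prod_i(Z^{a_i-1})_{s_i,r_{\varphi(i)}}(\bar Z^{b_i-1})_{s_i,r_{\psi(i)}} .
\end{equation}
Fix $\tau_0\in\mathcal{C}_{\psi,\bb}$. Expanding gives the sum of $\E\prod_{e>k}Z_{c(e),c(\sigma e)}\bar Z_{c'(e),c'(\tau_0e)}$ over maps $c,c':[n]\to[N]$ with $c(i)=c'(i)$ and $c(\sigma i)=c'(\tau_0 i)$ for $i\leq k$.

A Wick pairing is a permutation $\eta$ fixing $1,\ldots,k$. It contributes when $c'=c\eta$ and $c\sigma=c\tau$, where $\tau=\eta\tau_0\eta^{-1}$. There are $N^{\cyc(\sigma\tau^{-1})}$ such maps $c$, and $\tau$ runs once through $\mathcal{C}_{\psi,\bb}$.
\end{proof}

\section{Algebraic methodology for non-central problems}\label{sec:method}

\subsection{A transfer matrix}
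We regard $k!\times k!$ matrices as operators on functions $f$ on $\frS_k$. For $i\in[k]$ and $\gamma\in\frS_k$, put
\[
(\mathsf{y}_if)(\varphi):=y_{\varphi(i)}f(\varphi),\qquad(\gamma f)(\varphi):=f(\varphi\gamma).
\]
Scalars lie in $\mathbb{Q}(\mathbf{x})[[y_1^{-1},\ldots,y_k^{-1}]]$ or its field of fractions. Define
\[
M(z,w):=\sum_{I\subseteq[k]}\Gamma_I\prod_{i\in I}(x_i-z)^{-1},\qquad
\Gamma_I:=\prod_{i\in I}(\mathsf{y}_i-w)^{-1}\sum_{\gamma\in\frS_I}\gamma .
\]

\begin{lemma}[Eynard and Prats Ferrer \cite{EPF}]\label{lem:transfer}
$\E\widehat W_{\varphi,\psi}$ is the $(\varphi,\psi)$ entry of $\E\prod_{l=1}^N M(z_l,\bar z_l)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:facts}(1). Each resolvent entry becomes a sum over increasing paths in $[N]$. A visit of the $x_i$-path to $l$ has weight $(x_i-z_l)^{-1}$, a visit of the $y_j$-path has weight $(y_j-\bar z_l)^{-1}$, and the steps carry entries of $T$ or $\bar T$. The added $1$'s correspond to pairs of empty paths. Wick's theorem matches each step of an $x$-path with an identical step of a $y$-path.

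For $0\leq l\leq N$, define $\varphi_l(i)$ as follows. It is $\varphi(i)$ if the $x_i$-path is empty or starts after $l$, and $\psi(i)$ if that path ends at or before $l$. Otherwise it is the index of the $y$-path matched with its step across $l+\frac12$.

Then $\varphi_l\in\frS_k$, $\varphi_0=\varphi$ and $\varphi_N=\psi$. If $I_l$ is the set of $x$-paths visiting $l$, then $\varphi_l\in\varphi_{l-1}\frS_{I_l}$, and the $y$-paths visiting $l$ form the set $\varphi_l(I_l)$. Conversely, any such sequence $(\varphi_l,I_l)$ determines the paths and the matching. Summing over these sequences gives the matrix product.
\end{proof}

\subsection{Gaudin elements}
\begin{defn}
The \textit{Gaudin elements} are
\[
H_i:=\mathsf{y}_i+\sum_{j\neq i}\frac{(i\,j)}{x_i-x_j},\qquad 1\leq i\leq k.
\]
Let $X:=\diag(x_1,\ldots,x_k)$. Let $Y$ be the $k\times k$ matrix with $Y_{ii}:=H_i$ and $Y_{ij}:=(x_i-x_j)^{-1}$ for $i\neq j$.
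\end{defn}

It is classical that the $H_i$ commute; this follows from $[(i\,j),\mathsf{y}_i+\mathsf{y}_j]=0$ and $[(i\,j),(i\,l)+(j\,l)]=0$. From now on, traces and determinants are taken over the commutative algebra formed by the double commutant of the $H_i$. Their values are therefore $k!\times k!$ matrices. The entries of $Y^{-1}$ are power series in the $y_j^{-1}$ without constant term. If $\one$ is the column vector of ones, then
\begin{equation}\label{eq:CM}
XY-YX+1=\one\one^{\mathsf T}.
\end{equation}
Thus $(X,Y)$ is a Calogero-Moser pair. The next lemma, a form of a theorem in \cite{MTV}, identifies $M$ with the rational part of Wilson's Baker function \cite{Wil}.

\begin{lemma}\label{lem:gaudin}
$M(z,w)=1+\one^{\mathsf T}(X-z)^{-1}(Y-w)^{-1}\one$, and $\det(w-Y)=\prod_j(w-y_j)$.
\end{lemma}
\begin{proof}
Partial fractions give $M=1+\sum_iR_i/(x_i-z)$, where
\[
R_i=\sum_{I\ni i}c_{I,i}\Gamma_I,\qquad c_{I,i}=\prod_{j\in I\setminus i}(x_j-x_i)^{-1}.
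\]
We show that $(Y-w)R=\one$. Fix $i$. If $i\notin K$, then
\[
(\mathsf{y}_i-w)\Gamma_{K\cup i}=\Gamma_K\Big(1+\sum_{j\in K}(i\,j)\Big).
\]
If $i\in I$, then $(i\,j)\Gamma_I$ equals $\Gamma_I$ for $j\in I$, and equals $\Gamma_K(i\,j)$ for $j\notin I$, where $K=(I\setminus i)\cup j$. In the latter case $c_{I,i}/(x_i-x_j)=-c_{K\cup i,i}$. Hence the terms $\Gamma_K(i\,j)$ cancel in $(H_i-w)R_i$.

It follows that the $i$th entry of $(Y-w)R$ is $\sum_I\kappa_I\Gamma_I$, where
\[
\kappa_I=c_{I\cup i,i}+\sum_{j\in I}\frac{c_{I,j}}{x_i-x_j}\quad(i\notin I),\qquad
\kappa_I=\sum_{j\in I\setminus i}\frac{c_{I,i}+c_{I,j}}{x_i-x_j}\quad(i\in I).
\]
In both cases $-\kappa_I$ is the sum of the residues of $(x_i-z)^{-1}\prod_{j\in I}(x_j-z)^{-1}$. So $\kappa_\emptyset=1$, and $\kappa_I=0$ otherwise. This proves the first assertion.

Comparing coefficients of $z^{-1}$ at infinity gives $\one^{\mathsf T}(Y-w)^{-1}\one=\sum_j(y_j-w)^{-1}$. By \eqref{eq:CM}, the left side is $\tr(Y-w)^{-1}$. This determines the characteristic polynomial.
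\end{proof}

\subsection{The determinant formula}
Let $E_i$ be the diagonal matrix units, let $F_j:=\prod_{l\neq j}(Y-y_l)/(y_j-y_l)$ be the spectral projections of $Y$, and let $t_{ij}:=1/(x_iy_j)$. Define
\begin{align*}
A&:=\sum_{r\geq0}\alpha_rX^{-r}Y^{-r}=\sum_{i,j}\alpha(t_{ij})E_iF_j,\\
B&:=\sum_{r\geq0}\beta_rY^{-r}X^{-r}=\sum_{i,j}\beta(t_{ij})F_jE_i .
\end{align*}

\begin{thm}\label{thm:det}
Let $k\geq 1$, and let
\[
\cT:=y_1\cdots y_k\,\det\Big(AY^{-1}B-\frac1N(A-1)X(B-1)\Big).
\]
Then $\E\widehat W_{\varphi,\psi}=\cT_{\varphi,\psi}$. Consequently, as polynomials in $N$,
\[
D_\omega(\ba,\bb)=[\mathbf{x}^{-\ba}\mathbf{y}^{-\bb}]\,\cT_{\iota,\omega}.
\]
\end{thm}
\begin{proof}
Each coefficient on either side is a polynomial in $N$, so let $N$ be a positive integer. By Lemma \ref{lem:gaudin}, the matrices $M(z,w)$ commute. Expanding the two Vandermonde determinants therefore gives
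\[
\E\prod_lM(z_l,\bar z_l)=\det(\mu_{ij})_{0\leq i,j<N}\Big/\prod_{i<N}i!,
\]
where $\mu_{ij}=\E[z^i\bar z^jM(z,\bar z)]$ for a standard complex Gaussian $z$. Put
\[
p_i=\one^{\mathsf T}X^i,\qquad q_j=Y^j\one,\qquad C_j=\sum_{l\geq j}l!\,X^{-l-1}Y^{-l-1}.
\]
Then $\mu_{ij}=i!\,\delta_{ij}+p_iC_{\max(i,j)}q_j$.

Write $\mu_{ij}=L_{ij}+p_iC_jq_j$. The matrix $L$ is lower triangular, with $L_{ii}=i!$ and $L_{ij}=p_i(C_i-C_j)q_j$ for $i>j$. Define row vectors $\phi_j$ by $\sum_jL_{ij}\phi_j=p_i$. The identity $\det(1+PQ)=\det(1+QP)$ reduces the expectation to the $k\times k$ determinant
\begin{equation}\label{eq:small}
\det\Big(1+\sum_{j<N}C_jq_j\phi_j\Big).
\end{equation}

To evaluate it, set
\[
\Theta_i=X^i\Big(1+\sum_{j<i}(C_j-C_i)q_j\phi_j\Big),\qquad
\Xi_i=(i-1)!\,Y^{-i}\sum_{j<i}q_j\phi_j,
\]
with $\Theta_0=1$ and $\Xi_0=0$. The definition of $\phi_i$ says that $i!\,\phi_i=\one^{\mathsf T}\Theta_i$. Hence
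\[
Y\Xi_{i+1}=i\,\Xi_i+\one\one^{\mathsf T}\Theta_i,\qquad\Theta_{i+1}=X\Theta_i+\Xi_{i+1}.
\]
Eliminate $\Xi$ and use \eqref{eq:CM}. The resulting second-order recurrence factors:
\[
Y\Theta_{i+1}-(i+1)\Theta_i=X(Y\Theta_i-i\,\Theta_{i-1}).
\]
Thus $Y\Theta_i=i\,\Theta_{i-1}+X^iY$, and so
\[
\Theta_N=Y^{-1}BX^NY,\qquad\Theta_{N-1}=\frac1N(B-1)X^NY .
\]
Finally, $X^NC_NY^N=(N-1)!\,(A-1)$. The matrix in \eqref{eq:small} is therefore
\[
X^{-N}\big(\Theta_N+(A-1)\Xi_N\big)=X^{-N}\Big(AY^{-1}B-\frac1N(A-1)X(B-1)\Big)X^NY .
\]
Since $\det Y=y_1\cdots y_k$, Lemmas \ref{lem:transfer} and \ref{lem:wick} complete the proof.
\end{proof}

The theorem also determines the distribution of the number of cycles in the product of \emph{any} two standard basis elements of $Z_k(n)$. Indeed, suppose that $\sigma$ has a cycle of length $\ell$ containing no distinguished element. In the proof of Lemma \ref{lem:wick}, this cycle inserts a factor $\tr Z^\ell$ into \eqref{eq:wick}, whose value is now $\sum_\eta N^{\cyc(\sigma\eta\tau_0^{-1}\eta^{-1})}$. The same factor is produced by a new fixed point $i$ of $\omega$ with $(a_i,b_i)=(\ell+1,1)$. Such cycles of $\tau_0$ are treated symmetrically.

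\section{Applications to dipoles and two-point functions}\label{sec:apps}

\subsection{The $(p,q,n)$-dipole problem}
Let $k=2$. For an array $c=(c_{ij})$, write
\[
\hat c=c_{11}c_{22},\quad\check c=c_{12}c_{21},\quad|c|=\hat c-\check c,\quad\langle c\rangle=c_{11}+c_{22}-c_{12}-c_{21}.
\]
A series $c(t)$ gives the array $c(t_{ij})$. Put $\delta=(x_1-x_2)(y_1-y_2)$ and
\[
\varpi:=\tr E_1F_1=\frac{H_1-y_2}{y_1-y_2}=\begin{pmatrix}1&\delta^{-1}\\ \delta^{-1}&0\end{pmatrix}.
\]
Then $\tr E_iF_j$ equals $\varpi$ if $i=j$, and $1-\varpi$ otherwise. If $C=\sum c_{ij}E_iF_j$ or $C=\sum c_{ij}F_jE_i$, direct expansion gives
\begin{equation}\label{eq:2x2}
\tr C=c_{12}+c_{21}+\langle c\rangle\varpi,\qquad\det C=\check c+|c|\varpi .
\end{equation}
Since $\varpi^2=\varpi+\delta^{-2}$, a cubic polynomial $f(x)=\sum f_ix^i$ satisfies
\begin{equation}\label{eq:cubic}
f(\varpi)_{\iota,\iota}=f(1)+\delta^{-2}\mathcal{L}f,\qquad\mathcal{L}f:=f_2+2f_3 .
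\end{equation}
For linear polynomials $\ell_i$ with slopes $\ell_i'$,
\[
\mathcal{L}(\ell_1\ell_2\ell_3)=\ell_1(1)\ell_2'\ell_3'+\ell_1'\ell_2(1)\ell_3'+\ell_1'\ell_2'\ell_3(0).
\]

Put $\xi_i=1/x_i$, $\eta_j=1/y_j$ and $\varepsilon=\xi_1\xi_2\eta_1\eta_2$. For $c(t)=\sum c_rt^r$, define power series $P_c$ and $Q_c$ by prescribing the coefficient of $\xi_1^i\xi_2^{l-i}\eta_1^j\eta_2^{l-j}$, for $0\leq i,j\leq l$, to be
\[
\sum_{r=0}^{\min(i,j,l-i,l-j)}c_rc_{l+1-r}\quad\text{in }P_c,\qquad\qquad
\delta_{ij}c_ic_{l-i}-c_l\quad\text{in }Q_c .
\]
All other coefficients are zero. The series for ordinary dipoles is known \cite{Zag}, and is the case $k=1$ of Theorem \ref{thm:det}:
\[
w(t):=\alpha\beta-\frac{(\alpha-1)(\beta-1)}{Nt}=1+\sum_{l\geq1}\frac{\alpha_{l+1}-\beta_{l+1}}{l(l+1)}\,t^l .
\]

\begin{thm}\label{thm:pqn}
For $1\leq p,q\leq n-1$, the number of $(p,q,n)$-dipoles of genus $h$ is the coefficient of $N^{n-2h}\xi_1^p\xi_2^{n-p}\eta_1^{n-q}\eta_2^q$ in
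\begin{multline*}
w(\xi_1\eta_1)w(\xi_2\eta_2)+\varepsilon^2P_\alpha P_\beta+\frac{\varepsilon}{N^2}P_{\alpha-1}P_{\beta-1}\\
-\frac{\varepsilon}{N}\Big((\xi_1\eta_2+\xi_2\eta_1)P_\alpha P_\beta+P_\alpha Q_\beta+Q_\alpha P_\beta\Big).
\end{multline*}
\end{thm}
\begin{proof}
The identity $\det(P+Q)=\det P+\det Q+\tr(\adj(P)Q)$ gives
\begin{multline*}
\cT=\det A\det B+\frac{\det(A-1)\det(B-1)}{N^2\varepsilon}\\
-\frac1N\tr\big(Y(\det A-\adj A)X(\det B-\adj B)\big).
\end{multline*}
The adjugate reverses products, and it interchanges $E_1$ with $E_2$ and $F_1$ with $F_2$. Hence $\tr(YX)$, $\tr(Y\adj(A)X)$ and $\tr(YX\adj B)$ are $\varepsilon^{-1}$ times the traces \eqref{eq:2x2} of the arrays $t$, $t\alpha$ and $t\beta$. Also, $\tr(Y\adj(A)X\adj B)$ is linear in $\varpi$.

So $\cT=f(\varpi)$ for a cubic $f$. Its value at $1$ is the value for diagonal matrices, namely $\hat w$. Moreover,
\begin{multline*}
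\mathcal{L}f=|\alpha||\beta|+\frac{|\alpha-1||\beta-1|}{N^2\varepsilon}\\
-\frac{(t_{12}+t_{21})|\alpha||\beta|+|\alpha|\big(\langle t\rangle\hat\beta-\langle t\beta\rangle\big)+|\beta|\big(\langle t\rangle\hat\alpha-\langle t\alpha\rangle\big)}{N\varepsilon}.
\end{multline*}
Now $\langle t\rangle=(\xi_1-\xi_2)(\eta_1-\eta_2)=\varepsilon\delta$. By the Cauchy-Binet formula,
\[
|c|=\sum_{r<s}c_rc_s(\xi_1^s\xi_2^r-\xi_1^r\xi_2^s)(\eta_1^s\eta_2^r-\eta_1^r\eta_2^s),
\]
so $|c|/\langle t\rangle=P_c$. Similarly $\hat c-\langle tc\rangle/\langle t\rangle=Q_c$. The result follows from \eqref{eq:cubic}.
\end{proof}

For example, the $(3,3,6)$-dipoles are counted by $N^6+7N^4+16N^2$.

\subsection{Two-point functions in all genera}
For $\mathbf{u},\mathbf{v}\in\mathbb{C}^k$, define
\[
\Lambda_\omega(\mathbf{u},\mathbf{v}):=\sum_{r\geq0}g^r\lim_{n\to\infty}n^{1-k-2r}\sum_{\ba,\bb}e^{-(\ba\cdot\mathbf{u}+\bb\cdot\mathbf{v})/n}\,[N^{n-r}]D_\omega(\ba,\bb),
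\]
where $\ba$ and $\bb$ run over compositions of $n$. Summation by parts shows that $\sum_hg^{2h}G_h$ is the sum of $\Lambda_{\psi^{-1}\varphi}(\mathbf{u},\mathbf{v})$ over all pairs of $k$-cycles $\varphi,\psi$, where
\[
u_1=v_1=0,\qquad u_j-u_{\varphi^{-1}(j)}=2\pi\ii m_j,\qquad v_j-v_{\psi^{-1}(j)}=-2\pi\ii m_j'.
\]
Let
\[
\mathsf{a}(s):=\sum_{r\geq0}\frac{(2r-1)!!\,g^r}{s^{2r+1}},\qquad\mathsf{b}(s):=\sum_{r\geq0}\frac{(2r-1)!!\,(-g)^r}{s^{2r+1}} .
\]
These are the formal Laplace transforms of $e^{\pm gx^2/2}$. Let $V$ be the matrix $Y$ with $u_i/g$ and $v_j$ in place of $x_i$ and $y_j$, and let $F_j$ now denote its spectral projections. With $s_{ij}:=s+u_i+v_j$, put
\[
\mathsf{A}=\sum_{i,j}\mathsf{a}(s_{ij})E_iF_j,\qquad\mathsf{B}=\sum_{i,j}\mathsf{b}(s_{ij})F_jE_i,\qquad\mathsf{S}=s+\diag(\mathbf{u})+V .
\]

\begin{thm}\label{thm:limit}
If the $u_i$ are distinct and the $v_j$ are distinct, then
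\[
\Lambda_\omega(\mathbf{u},\mathbf{v})=\frac1{2\pi\ii}\oint e^s\det(\mathsf{A}+\mathsf{B}-\mathsf{A}\mathsf{S}\mathsf{B})_{\iota,\omega}\,ds,
\]
coefficientwise in $g$, where the contour encloses all the poles. The remaining cases follow by continuity.
\end{thm}
\begin{proof}
The coefficient of $N^{-r}t^l$ in $\alpha(t/N)$ is a polynomial in $l$ with leading term $l^{2r}/(2^rr!)$. The same holds for $\beta$, with a sign $(-1)^r$.

Substitute $x_i=z^{-1}e^{u_i/n}$, $y_j=Ne^{v_j/n}$ and $N=n^2/g$ in $\cT$. Each coefficient in $g$ is then a rational function of $z$. Its degree is bounded independently of $n$, and its finite poles are at the points $e^{(u_i+v_j)/n}$. For large $n$, putting $z=e^{-s/n}$ gives
\[
[z^n]\cT=\frac1{2\pi\ii n}\oint e^s\,\cT\,ds .
\]
On the contour, coefficientwise in $g$,
\begin{gather*}
X=1+\frac{s+\diag(\mathbf{u})}{n}+O(n^{-2}),\qquad\frac YN=1+\frac Vn+O(n^{-2}),\\
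A=n\mathsf{A}+O(1),\qquad B=n\mathsf{B}+O(1).
\end{gather*}
Therefore
\begin{align*}
\cT&=\det(Y/N)\det\big(A(NY^{-1}-X)B+AX+XB-X\big)\\
&=n^k\det(\mathsf{A}+\mathsf{B}-\mathsf{A}\mathsf{S}\mathsf{B})+O(n^{k-1}).
\end{align*}
The terms of $\widehat W-W$ are series of the same kind for smaller $k$. By induction they contribute $O(n^{k-2})$ to $[z^n]\cT$, and this proves the formula.

The normalized sums defining $\Lambda_\omega$ are entire in $(\mathbf{u},\mathbf{v})$. They are locally bounded uniformly in $n$, since $O(n^{2r})$ permutations have $n-r$ cycles. Vitali's theorem gives the last assertion.
\end{proof}

For $k=2$, this extends the computation of \cite{CFH} to all genera.

\begin{cor}
Let $\mathbf{m}=(-m,m)$ and $\mathbf{m}'=(-m',m')$, with $mm'\neq0$. Put $\delta=4\pi^2mm'$ and $\mathsf{w}=\mathsf{a}+\mathsf{b}-s\mathsf{a}\mathsf{b}$, and evaluate arrays at the $s_{ij}$, with $\mathbf{u}=(0,2\pi\ii m)$ and $\mathbf{v}=(0,-2\pi\ii m')$. Then
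\[
\sum_hg^{2h}G_h=\frac1{2\pi\ii}\oint e^s\Big(\hat{\mathsf{w}}+\frac{g^2}{\delta^2}\Phi\Big)ds,
\]
where
\[
\Phi=\langle\mathsf{a}\rangle\langle\mathsf{b}\rangle-|\mathsf{a}|\langle s\mathsf{b}\rangle-|\mathsf{b}|\langle s\mathsf{a}\rangle+\check s\,|\mathsf{a}||\mathsf{b}|-\delta\big(\hat{\mathsf{a}}|\mathsf{b}|+|\mathsf{a}|\hat{\mathsf{b}}\big).
\]
\end{cor}
\begin{proof}
The determinant in Theorem \ref{thm:limit} equals
\begin{multline*}
\det\mathsf{A}+\det\mathsf{B}+\tr\mathsf{A}\tr\mathsf{B}-\tr\mathsf{A}\mathsf{B}\\
+\det\mathsf{A}\det\mathsf{B}\det\mathsf{S}-\det\mathsf{A}\tr\mathsf{S}\mathsf{B}-\det\mathsf{B}\tr\mathsf{A}\mathsf{S}.
\end{multline*}
The last two traces are those of the arrays $s\mathsf{b}$ and $s\mathsf{a}$, and $\tr\mathsf{A}\mathsf{B}$ is linear in $\varpi$. The array $(s_{ij})$ has $|s|=-\delta$. Apply \eqref{eq:2x2} and \eqref{eq:cubic}, with $\delta/g$ in place of $\delta$ in the latter.
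\end{proof}

At lowest order in $g$, the term containing $\Phi$ recovers the genus one values for non-zero modes in \cite[(5.47)]{EK}.

\section{Three string modes in large genus}\label{sec:large}

\subsection{Chord diagrams}
A \textit{chord} is a pair of points on the circle $\mathbb{R}/\mathbb{Z}$, called its ends. Given finitely many chords, a \textit{tour} moves forward at unit speed and, on reaching an end of a chord, jumps to the other end. Let $\Omega$ be the event that a single tour covers the circle. On $\Omega$, let $\theta'$ be the time at which the point $\theta$ is visited; it is defined up to a common rotation.

Let $\E_h$ denote expectation for $2h$ independent uniform chords, conditioned on $\Omega$. By parts (2) and (4) of Lemma \ref{lem:facts}, $\Omega$ has probability $1/(2h+1)$. The ends of the chords cut the circle into $\nu:=4h$ \textit{intervals}. Their lengths $x_I$ are uniform on the simplex, independently of the combinatorial type of the diagram.

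Apart from $O(n^{4h-1})$ exceptions, a permutation $\sigma^{-1}\tau$ with $n-2h$ cycles is a product of $2h$ disjoint transpositions. Hence \eqref{eq:G} takes the form used in \cite{DH2,H}:
\[
G_h=\frac{\E_h[T_1\cdots T_k]}{4^h(2h+1)!},\qquad T_j:=\int_0^1e_j(\theta)\,d\theta,\qquad e_j(\theta):=e^{2\pi\ii(m_j\theta-m_j'\theta')} .
\]
Reflecting the circle shows that $G_h$ is real.

From now on $k=3$. If $m_j=0$ or $m_j'=0$, then $T_j=\delta_{m_j,m_j'}$. So $T_1T_2T_3$ is either zero or a squared modulus, and $G_h\geq0$. We therefore assume that all six modes are non-zero. Put $d_j:=2\pi(m_j-m'_j)$, so that $d_1+d_2+d_3=0$.

\begin{thm}\label{thm:large}
As $h\to\infty$, uniformly over all non-zero modes,
\[
\E_h[T_1T_2T_3]=\big(1+O(h^{-1/6})\big)\,\cK,\qquad\cK:=\frac{\nu^2(6\nu^2+d_1^2+d_2^2+d_3^2)}{(\nu^2+d_1^2)(\nu^2+d_2^2)(\nu^2+d_3^2)} .
\]
\end{thm}

The main term comes from triples of points lying in one interval. These are only a fraction of order $h^{-2}$ of all triples, so almost everything else must be shown to cancel. We first prove this cancellation for a finite family of related expectations. Throughout, $C$ and the implied constants are absolute, $h$ is large, and $R:=h^{-1}\log^2h$.

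\subsection{Marked points}
\begin{defn}
A \textit{pattern} consists of the following data.

(1) A permutation $\gamma$ of a set of $K$ \textit{marked points}, with $r\leq3$ cycles, called \textit{sites}. Each site has length at most $3$.

(2) For each $j\in\{1,2,3\}$, two marked points $p_j,p_j'$, possibly equal, on a common site. Every site is used by some $j$.

The pattern is \textit{simple} if the pair $(p_j,p_j')$ depends only on the site used by $j$.
\end{defn}

Place the marked points at independent uniform positions $\theta_p$, and add $t:=2h-K+r$ independent uniform chords. A tour arriving at $p$ continues from $\gamma(p)$. On $\Omega$, let $\theta'_p$ be the time of this arrival.

A site of length one is an ordinary point, and a site of length two is a chord. A site of length three is a pair of chords with an interval between them collapsed. Intervals are now bounded by ends of chords and by marked points that $\gamma$ moves. Write
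\[
\cE[f]:=(2h+1)\E[f;\Omega],\qquad e:=e^{2\pi\ii\sum_jm_j\theta_{p_j}},\qquad e':=e^{-2\pi\ii\sum_jm_j'\theta'_{p_j'}} .
\]

This model is the limit, as $J\to\infty$ with $h$ fixed, of a discrete one. Regard the marked points as elements of $[J]$. Take a uniform $J$-cycle $\sigma$, and let $\tau$ be the product of $\sigma\gamma$ with $t$ independent uniform transpositions. Then $\Omega$ is the event that $\tau$ is a $J$-cycle, and $J\theta_p$, $J\theta_p'$ are the positions of $p$ along $\sigma$, $\tau$.

Let $f$ be a function of the positions and $f'$ a function of the times. All such functions will be invariant under rotation. Put $\tilde f:=\sum_\sigma f(\sigma)\sigma$, summed over $J$-cycles. The discrete version of $\cE$ is
\begin{equation}\label{eq:disc}
\cE_J[ff']=\frac{2h+1}{(J-1)!}\,\big(\tilde f\gamma\mathsf{K}^t,\tilde f'\big),
\end{equation}
where the permutations are orthonormal for the bilinear form. Since $\mathsf{K}$ is central and self-adjoint, \emph{interchanging positions and times amounts to replacing $\gamma$ by $\gamma^{-1}$}.

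The next bound comes from the hook calculation of Alon and Kozma \cite{AK}.

\begin{lemma}\label{lem:poisson}
Place a Poisson number, with mean $s$, of independent uniform chords on a finite union of circles. Then $\mathbb{P}(\Omega)\leq1/(2s)$.
\end{lemma}
\begin{proof}
Discretize, and put $q=e^{-2s/(J-1)}$. By parts (2) and (4) of Lemma \ref{lem:facts}, the probability is $\prod_i(1-q^{\ell_i})/(J(1-q))$, where the $\ell_i$ are the initial cycle lengths. Let $J\to\infty$.
\end{proof}

A Poisson variable with mean $t$ equals $t$ with probability at least $1/(C\sqrt h)$. So we may replace the $t$ chords by a Poisson number of them, at the cost of a factor $C\sqrt h$ in upper bounds. In particular, if $f\geq0$ depends only on the positions, or only on the times, then
\begin{equation}\label{eq:crude}
\cE[f]\leq C\sqrt h\int f .
\end{equation}

Let $Q:=\{p_1,p_2,p_3\}$. Let $\chi$ be the indicator that the $\theta_p$, $p\in Q$, lie in an arc of length $R$. Define $Q'$ and $\chi'$ in the same way from the $p_j'$ and the times. Set
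\[
\bar\epsilon:=CR\quad\text{if }|Q|=2,\qquad\quad
\bar\epsilon:=CR^2+CR\sum_{\substack{p,q\in Q\\ p\neq q}}\mathbb{I}\big[|\theta_p-\theta_q|\leq R\big]\quad\text{if }|Q|=3 .
\]
Thus $\sup\bar\epsilon=O(R)$ and $\int(\chi+\bar\epsilon)=O(R^{|Q|-1})$. The following lemma is the source of the cancellation.

\begin{lemma}\label{lem:local}
Suppose $|Q|\geq2$. For all sufficiently large $J$, there is a function $\epsilon$ of the positions, with $|\epsilon|\leq\bar\epsilon$, such that for every function $f'$ of the times,
\[
\big|\cE_J[(e-e\chi-\epsilon)f']\big|\leq h^{-4}\sup|f'| .
\]
\end{lemma}
\begin{proof}
Work with functions of $(\theta_p)_{p\in Q}$ on the discrete circle, with normalized counting measure. Call a function \textit{local} if it is a linear combination of products $\prod_B\phi_B$ of the following kind. The $B$ are the blocks of a partition of $Q$. Each $\phi_B$ is a rotation-invariant function of $(\theta_p)_{p\in B}$ that vanishes unless these points lie in an arc of length $R$.

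We first choose $\epsilon$ so that $f:=e-e\chi-\epsilon$ integrates to zero against every local function $\Phi$. Each $\theta_p$, $p\in Q$, occurs in $e$ with a non-zero frequency, since that frequency is some $m_j$ or its negative.

If $|Q|=3$, then $\Phi=c+\phi_{12}+\phi_{13}+\phi_{23}+\phi_{123}$ with $c$ constant. Only the last term is correlated with $e$, so $\int e\Phi=\int e\chi\phi_{123}$. Let $A_l$ average over the positions of the $l$th point at distance greater than $R$ from both of the others. Let $A_0$ average over configurations with all distances greater than $R$. Where $\chi=1$,
\[
\phi_{123}=\Phi-A_1\Phi-A_2\Phi-A_3\Phi+2A_0\Phi .
\]
Transposing the averaging operators gives $\int e\Phi=\int(e\chi+\epsilon)\Phi$, with $\epsilon$ independent of $\Phi$ and $|\epsilon|\leq\bar\epsilon$. If $|Q|=2$, use $\phi_{12}=\Phi-A_0\Phi$ in the same way.

Next let $s=\lfloor RJ/3\rfloor$. We claim that $\tilde f$ acts as zero on $s$-tuples of distinct elements. A matrix entry of this action is the sum of $f(\sigma)$ over the $J$-cycles $\sigma$ having $s$ prescribed values. If the prescription contains a cycle, the sum is empty. Otherwise the prescribed values, together with $Q$, form disjoint paths with at most $2s+3\leq RJ$ vertices in total. The entry is then proportional to $\int f\mathcal{N}$, where $\mathcal{N}$ counts the disjoint placements of these paths on the discrete circle with $Q$ at the given positions.

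Impose disjointness by inclusion-exclusion over pairs of paths. Each term factors over the components of the graph of pairs that are required to overlap. Each component occupies an arc of length at most $R$. Hence $\mathcal{N}$ is local, and the claim follows.

By Lemma \ref{lem:facts}(3), $\tilde f$ vanishes in every representation with $\lambda_1\geq J-s$. Its support has constant sign, so it also vanishes when $\lambda_1'\geq J-s$. Lemma \ref{lem:facts}(2) now gives $\|\tilde f\gamma\mathsf{K}^t\|\leq(1-s/J)^t\|\tilde f\|$. By \eqref{eq:disc} and the Cauchy-Schwarz inequality,
\[
|\cE_J[ff']|\leq Ch\,e^{-Rt/4}\sup|f'|\leq h^{-4}\sup|f'| .\qedhere
\]
\end{proof}

Let $\cA$ be the event that, for a single interval $I$, all three points $(\theta_{p_j},\theta'_{p_j'})$ lie in the closure of $\{(\theta,\theta'):\theta\in I\}$. A simple pattern with $r=1$ has $ee'=1$. The other patterns are covered by the next lemma.

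\begin{lemma}\label{lem:pattern}
Uniformly over non-zero modes, the following hold.

\noindent (1) If the pattern is not simple, then $\cE[ee']=O(h^{2/3-r})$.

\noindent (2) If it is simple and $r\geq2$, then $\cE[ee']=\cE[ee'\,\mathbb{I}_{\cA}]+O(h^{2/3-r})$.
\end{lemma}
\begin{proof}
In each case we apply Lemma \ref{lem:local}, bound $\epsilon$ by $\bar\epsilon$, and let $J\to\infty$.

(1) By symmetry we may assume that $|Q|>r$. Then \eqref{eq:crude} gives
\[
|\cE[ee']|\leq\cE[\chi+\bar\epsilon]+h^{-4}=O(\sqrt hR^r).
\]

(2) Here $Q$ and $Q'$ each contain one point from each site. Applying the lemma to both positions and times gives
\[
\big|\cE[ee']-\cE[ee'\chi\chi']\big|\leq\cE[(\chi+\bar\epsilon)\bar\epsilon\,']+\cE[\bar\epsilon\chi']+O(h^{-4})=O(\sqrt hR^r).
\]
It remains to compare $\chi\chi'$ with $\mathbb{I}_\cA$. If $\cA$ holds and $\chi\chi'=0$, then some interval is longer than $R$. The probability of this is smaller than every power of $h$.

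Now suppose that $\chi\chi'=1$. We may assume that each marked point outside $Q$ is at distance greater than $R$ from all other marked points, since by \eqref{eq:crude} the excluded positions contribute $O(\sqrt hR^r)$. Let $p$ be the first point of $Q'$ visited in its arc of times, and follow the tour from $\gamma(p)$ for time $R$. It must arrive at all the other points of $Q'$.

Suppose that it does so before meeting any of the random chords. Each passage from one marked point to the next has length at most $R$, so it starts and ends in $Q$. Thus $\gamma(p)\in Q$. After reaching a site of length greater than one, the tour continues from a point outside $Q$ and reaches no further marked point. So only the last site reached can have length greater than one, and the arrival there is at a point of $Q\cap Q'$. Hence $\cA$ holds.

Otherwise, the tour reaches a marked point after jumping along a random chord. Call a newly met chord \textit{bad} if its far end is within $R$ of a marked point, of its near end, or of an end of a chord met earlier. As long as no chord is bad, the tour meets only new chords after its first jump. So a bad chord must occur.

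Pass to a Poisson number of chords, with mean $t$. New chords are met at rate at most $2t$. After $l$ have been met, bad chords are met at rate at most $CtR(l+1)$. Given the positions, the probability of meeting a bad chord within time $R$ is therefore at most $CtR^2(1+tR)=O(R\log^4h)$.

Given this exploration, the chords with both ends in the unexplored part of the circle are still Poisson, with mean number at least $t(1-R)^2$. The jumps already revealed arrange the unexplored part into a union of circles. By Lemma \ref{lem:poisson}, $\Omega$ has conditional probability $O(1/h)$. Summing over $p$, this case contributes
\[
O\big(h\cdot\sqrt h\cdot R^{r-1}\cdot R\log^4h\cdot h^{-1}\big)=O(h^{2/3-r}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}
Order the indices so that $|d_1|\geq|d_2|\geq|d_3|$. Then $|d_1|\leq2|d_2|$, and
\begin{equation}\label{eq:size}
\cK\asymp\frac{h^2}{h+|d_3|}\prod_{j=1}^3\frac1{h+|d_j|}.
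\end{equation}
On each interval, $e_j$ has derivative $\ii d_je_j$. Hence
\begin{equation}\label{eq:S}
\ii d_jT_j=S_j:=\sum_f\sigma_j(f),
\end{equation}
where the sum is over chords. Here $\sigma_j(f)$ is the sum of the limits of $e_j$ at $f$ along the two intervals that finish there, minus the sum along the two that start there. If $f$ has ends $p$ and $q$, then
\begin{equation}\label{eq:sigma}
\sigma_j(f)=\big(e^{2\pi\ii m_j\theta_p}-e^{2\pi\ii m_j\theta_q}\big)\big(e^{-2\pi\ii m_j'\theta'_p}-e^{-2\pi\ii m_j'\theta'_q}\big).
\end{equation}
On $\Omega$, no interval starts and finishes at the same chord, since such an interval would be a tour by itself.

\medskip
\noindent\textbf{Case 1}: $|d_3|\leq h^{7/6}$. Let $\mathcal{J}=\{j:|d_j|>h\}$, and substitute \eqref{eq:S} for $T_j$ when $j\in\mathcal{J}$. Group the terms according to which chords coincide. This expresses $\E_h[T_1T_2T_3]\prod_{j\in\mathcal{J}}\ii d_j$ as a sum of boundedly many terms $\cE[ee']$.

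A term involving $c$ distinct chords has coefficient $O(h^c)$, and its pattern has $r=c+3-|\mathcal{J}|$ sites. The main terms in Lemma \ref{lem:pattern}, together with the simple patterns with $r=1$, are exactly the contributions in which all three factors come from the same interval. Therefore
\[
\E_h[T_1T_2T_3]=\nu\,\E\prod_{j=1}^3\int_0^xe^{\ii d_jy}\,dy+O\Big(h^{2/3}\prod_j\frac1{h+|d_j|}\Big),
\]
where $x$ has density $\rho(x)=(\nu-1)(1-x)_+^{\nu-2}$.

The $j$th integral is at most $\min(x,2/|d_j|)$ in absolute value. Also
\[
\int_0^\infty x^l\,|\rho(x)-\nu e^{-\nu x}|\,dx=O(\nu^{-l-1}),\qquad 0\leq l\leq3.
\]
So $\rho$ may be replaced by $\nu e^{-\nu x}$ within the stated error. Ordering the three variables of integration, the main term becomes
\[
\sum_{j\neq l}\frac1{(\nu-\ii d_j)(\nu+\ii d_l)}=\cK .
\]
By \eqref{eq:size}, the relative error is $O(h^{-4/3}(h+|d_3|))=O(h^{-1/6})$.

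\medskip
\noindent\textbf{Case 2}: $|d_3|>h^{7/6}$. By \eqref{eq:S},
\begin{equation}\label{eq:Im}
d_1d_2d_3\,\E_h[T_1T_2T_3]=-\operatorname{Im}\E_h\sum_{f_1,f_2,f_3}\sigma_1(f_1)\sigma_2(f_2)\sigma_3(f_3).
\end{equation}
If $z_1,z_2,z_3$ have modulus one and product one, then $\prod_j(z_j-1)=\sum_j(z_j-\bar z_j)$ is purely imaginary. By \eqref{eq:sigma}, the terms with $f_1=f_2=f_3$ are real, and may be discarded.

In every other term $\Psi=\sigma_1(f_1)\sigma_2(f_2)\sigma_3(f_3)$, some $f_j$ differs from the other two chords. Take $j=3$ if all three are distinct. Fix the combinatorial type of the diagram, and slide both ends of $f_j$ forward at unit speed. On the simplex of lengths this is a constant vector field $\zeta$, where $\zeta_I=1$ if $I$ finishes at $f_j$, $\zeta_I=-1$ if $I$ starts at $f_j$, and $\zeta_I=0$ otherwise.

The two positions and two times of $f_j$ advance at unit speed, while those of the other chords are unchanged. Hence $\partial_\zeta\Psi=\ii d_j\Psi$, and the divergence theorem gives
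\begin{equation}\label{eq:div}
\ii d_j\,\E[\Psi]=-(\nu-1)\sum_I\zeta_I\,\E[\Psi\mid x_I=0].
\end{equation}

Sum over the choices of chords and average over the diagrams. The factor $\nu-1$ is the density of $x_I$ at zero. So the right side amounts to making an end of $f_j$ coincide with an end of another chord, leaving the remaining positions independent and uniform. These two chords form a site of length three. We thus obtain boundedly many terms $\cE[ee']$. A pattern with $r$ sites uses $r+1$ chords, so its coefficient is $O(h^{r+1})$. The errors in Lemma \ref{lem:pattern} therefore total $O(h^{5/3})$. We now list the main terms.

If $r=3$, then $\cA$ is empty, since all three sites have length greater than one and an interval has only two endpoints.

If $r=2$, then on $\cA$ the two sites bound an interval $I'$, and $ee'=e^{\pm\ii d_lx_{I'}}$ for some $l$. Each diagram contains $O(h)$ such configurations. For each one, the conditional expectation in \eqref{eq:div} is $O(h/|d_3|)$, by one integration by parts. The total is $O(h^3/|d_3|)$.

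If $r=1$, then the two indices other than $j$ use the same chord $f'$, and $I$ joins $f'$ to $f_j$. After the collapse, these two chords share exactly one position and one time, namely those of $I$. So exactly one term in the expansion of $\Psi$ has a simple pattern. In it all three factors come from $I$, and its sign is $\zeta_I$. There are $2\nu$ pairs $(f_j,I)$ with $\zeta_I\neq0$. For each $j$, the contribution to the sum of \eqref{eq:div} is thus $-2\nu(\nu-1)$.

Substituting in \eqref{eq:Im},
\[
d_1d_2d_3\,\E_h[T_1T_2T_3]=-2\nu(\nu-1)\sum_j\frac1{d_j}+O\Big(\frac{h^{5/3}}{|d_3|}+\frac{h^3}{d_3^2}\Big).
\]
Since $d_1+d_2+d_3=0$,
\[
-2\sum_j\frac1{d_j}=\frac{d_1^2+d_2^2+d_3^2}{d_1d_2d_3},
\]
and this has absolute value at least $2/|d_3|$. Hence
\[
\E_h[T_1T_2T_3]=\big(1+O(h^{-1/6})\big)\frac{\nu^2(d_1^2+d_2^2+d_3^2)}{d_1^2d_2^2d_3^2}=\big(1+O(h^{-1/6})\big)\cK .
\]
This completes the proof. \qed

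\subsection{Non-negativity}
\begin{cor}
There are absolute constants $h_0$ and $g_0$ such that, for all $\mathbf{m},\mathbf{m}'\in\mathbb{Z}^3$ with sum zero,
\[
G_h(\mathbf{m},\mathbf{m}')\geq0\quad\text{for }h\geq h_0,\qquad\quad\sum_{h\geq0}g^{2h}G_h(\mathbf{m},\mathbf{m}')\geq0\quad\text{for }g\geq g_0 .
\]
Both inequalities are strict when no mode is zero.
\end{cor}
\begin{proof}
The case of a zero mode was treated before Theorem \ref{thm:large}, and that theorem gives the first inequality.

For the second, order the $d_j$ as above and put $\kappa=(1+|d_1|)^{-2}(1+|d_3|)^{-2}$. By \eqref{eq:size}, $G_{h_0}\geq c\kappa$ for an absolute constant $c>0$. For each fixed $h\geq1$ we have $|G_h|\leq C_h\kappa$. If $d_3=0$, this follows from \eqref{eq:S} and $|T_j|\leq1$. If $d_3\neq0$, it follows from \eqref{eq:Im} and \eqref{eq:div}, which hold in every genus, by bounding the right side of \eqref{eq:div} trivially.

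Hence, for large $g$, the term $g^{2h_0}G_{h_0}$ dominates the terms with $1\leq h<h_0$, uniformly in the modes. The term $G_0=\delta_{\mathbf{m},\mathbf{m}'}$ and the terms with $h>h_0$ are non-negative.
\end{proof}

\end{document}
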